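# Entropy = dimension = complexity: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson proved that the topological entropy of a subshift over $\mathbb N^d$ or $\mathbb Z^d$ equals its Hausdorff dimension, its effective Hausdorff dimension, and the largest Kolmogorov complexity rate of its points. We give a short self-contained proof of the whole theorem. All the lower bounds come from one proposition, proved with a geometric series, one greedy selection of cubes, and compactness. We use neither invariant measures nor an iterated covering lemma. In particular, this answers Simpson's request for an elementary proof that a point of maximal complexity exists.

## 1. Introduction

### The theorem

Let $G=\mathbb N^d$ and $F_n=\{0,\dots,n\}^d$, or let $G=\mathbb Z^d$ and $F_n=\{-n,\dots,n\}^d$. Let $A$ be a finite alphabet. We assume $|A|\ge2$, the other case being trivial. A *subshift* is a nonempty closed set $X\subseteq A^G$ such that $S^gX\subseteq X$ for all $g\in G$, where $(S^gx)(u)=x(g+u)$. Logarithms are to base 2. Put
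$$
L_n=\{x|F_n : x\in X\},\qquad L=\bigcup_{n\ge 0}L_n,\qquad h_n=\frac{\log|L_n|}{|F_n|}.
$$
The *topological entropy* of $X$ is $h=\lim_n h_n$. The existence of the limit is reproved in Section 2.

For a pattern $w\in A^{F_n}$, write $|w|=|F_n|$ and $[w]=\{x\in A^G: x|F_n=w\}$. The *Kolmogorov complexity* $K(w)$ is the length of a shortest binary program for $w$ on a fixed optimal machine.

The standard metric on $A^G$ is $\rho(x,y)=2^{-|F_n|}$, where $n\ge-1$ is largest with $x|F_n=y|F_n$, and $F_{-1}=\emptyset$. Its proper balls are the cylinders $[w]$, of diameter $2^{-|w|}$. A set with diameter in $(0,1)$ lies in a cylinder of the same diameter, and a point lies in arbitrarily small cylinders. Hence the *Hausdorff dimension* $\dim X$ is the infimum of those $s>0$ for which there are sets of patterns $W_1,W_2,\dots$ with
$$
X\subseteq\bigcup_{w\in W_i}[w]\qquad\text{and}\qquad \sum_{w\in W_i}2^{-s|w|}\le 2^{-i}\qquad\text{for all } i. \tag{1}
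$$
The *effective Hausdorff dimension* $\operatorname{effdim}X$ is the same infimum with the $W_i$ required to be computably enumerable, uniformly in $i$. Clearly $\dim X\le\operatorname{effdim}X$.

**Theorem** (Simpson [9, Theorems 4.2 and 5.3]). *For every subshift $X\subseteq A^G$ of entropy $h$:*

- **(a)** $\dim X=\operatorname{effdim}X=h$;
- **(b)** $\limsup_n K(x|F_n)/|F_n|\le h$ *for every* $x\in X$;
- **(c)** $\lim_n K(x|F_n)/|F_n|=h$ *for some* $x\in X$.

No computability assumption is made on $X$.

### Previous proofs

For $G=\mathbb N$, the equality $\dim X=h$ is due to Furstenberg [7]. The link between entropy and complexity in one dimension is due to Brudno [3]. In general the upper bounds are easy, and the work lies in proving $\dim X\ge h$ and (c). Two methods have been used.

*Almost complete packings.* Simpson proves $\dim X\ge h$ by filling all but an $\varepsilon$-fraction of a large cube with compressible patterns. This takes many rounds of Vitali selection, at widely separated scales. The extensions to amenable groups follow the same plan: Dou and Zhang [5] use Lindenstrauss's covering lemma, and Day [4] uses a covering theorem of Ornstein and Weiss. These arguments give points whose lower complexity rate is arbitrarily close to $h$. They do not establish (c).

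*Ergodic theory.* Simpson proves (c) separately, from the variational principle and the Shannon–McMillan–Breiman theorem for $G$. Ergodic theory also underlies the generalizations by Fuda and Tonozaki [6] and Alpeev [2] for complexity, and by Zheng and Chen [10] for dimension. Simpson asks for a proof of (c) without measure-theoretic entropy [9, Questions 5.4(1)]. I know of no earlier such proof for general $d$.

### What is new

The contribution is a direct proof of the following statement, from which $\dim X\ge h$ and (c) each follow in a few lines. We set $-\log 0=\infty$.

**Proposition.** *If $p:L\to[0,\infty)$ satisfies $\sum_{w\in L}p(w)<\infty$, then there is $x\in X$ with*
$$
\liminf_{n\to\infty}\frac{-\log p(x|F_n)}{|F_n|}\ge h .
$$

The earlier packing proofs pay the full price $\log|A|$ for each site they leave uncovered, so they must cover almost everything. We fill the gaps with blocks from a fixed grid, at a price only slightly above $h$ per site. One round of Vitali selection then shows that large compressible cubes occupy only a small fraction of an incompressible pattern. These fractions can be summed over all compression rates, which produces a point of rate exactly $h$.

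This one argument replaces the iterated packing, the variational principle and the Shannon–McMillan–Breiman theorem. Mayordomo's characterization of effective dimension, also used in [9], is not needed either. We treat exactly Simpson's setting and make no claim about general amenable groups.

Several ingredients are borrowed. The block coding in Section 2 is that of [9, Lemma 5.1]. The geometric series in Step 1 is Furstenberg's, and listing tiles lexicographically comes from [9, Lemma 4.4]. Step 2 uses the classical Vitali selection. It is similar in spirit to the Akcoglu–Krengel maximal inequality [1] and to the Ornstein–Weiss counting arguments presented in [8]. Everything we use is proved below.

## 2. Cubes, blocks and the upper bounds

A *cube of order $n$* is a set $Q=g+F_n$ with $g\in G$. Note that $g\in Q$, and that single sites are cubes of order $0$. For $x\in X$, the pattern of $x$ on $Q$ is
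$$
x_Q=(S^gx)|F_n\in L_n .
$$

Let $b$ be the side of $F_m$, so that $|F_m|=b^d$. The cubes $bg+F_m$, for $g\in G$, partition $G$. We call them *$m$-blocks*. A block *straddles* a cube $Q$ if it meets $Q$ but is not contained in $Q$. If $Q$ has side $\ell\ge 2b$, the straddling blocks lie in a shell of $(\ell+2b)^d-(\ell-2b)^d$ sites. This gives the following boundary estimate.

> **(B)** For fixed $m$, the $m$-blocks straddling a cube $Q$ contain $o(|Q|)$ sites as the order of $Q$ tends to infinity, uniformly in the position of $Q$.

Fix $m$. Let $Y_n$ be the set of $w\in A^{F_n}$ whose restriction to each $m$-block contained in $F_n$ is a translate of a member of $L_m$. Then $L_n\subseteq Y_n$, and (B) gives
$$
\log|Y_n|\le (h_m+o(1))\,|F_n|\qquad(n\to\infty).
$$
Thus $\limsup_n h_n\le h_m$ for every $m$, so $h$ exists and equals $\inf_m h_m$. In particular,
$$
|L_r|\ge 2^{h|F_r|}\qquad\text{for all } r. \tag{2}
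$$

Since $L_m$ is a fixed finite set, $Y_n$ can be computed from $n$. A member $w$ of $Y_n$ is specified by $n$ and its index in $Y_n$, so
$$
K(w)\le\log|Y_n|+O(\log(n+2))\le (h_m+o(1))\,|F_n| .
$$
Taking the infimum over $m$ proves **(b)**.

Next, let $s>h_m$ be rational. Given $i$, search for an $n$ with $|Y_n|\,2^{-s|F_n|}\le2^{-i}$, and put $W_i=Y_n$. The search terminates and yields uniformly computable covers satisfying (1). As $m$ and $s$ were arbitrary,
$$
\dim X\le\operatorname{effdim}X\le h. \tag{3}
$$

## 3. Proof of the Proposition

Increasing $p$ only strengthens the conclusion, and multiplying $p$ by a positive constant does not affect it. So we may add $(n+1)^{-2}|L_n|^{-1}$ to $p(w)$ for every $n$ and every $w\in L_n$, and then rescale so that $\sum_{w\in L}p(w)=\tfrac12$. Define the *excess* of $w\in L$ by
$$
e(w)=-\log p(w)-h|w| .
$$
Because of the added term,
$$
\max_{w\in L_n}e(w)\le (h_n-h)|F_n|+2\log(n+1)+O(1)=o(|F_n|). \tag{4}
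$$
We must find $x\in X$ with $\liminf_n e(x|F_n)/|F_n|\ge0$.

### Step 1. An incompressible pattern

*For every $r$ there is $y^r\in X$ such that*
$$
\sum_{Q\in\mathcal T}e(y^r_Q)\ge0\qquad\text{for every partition $\mathcal T$ of $F_r$ into cubes.} \tag{5}
$$

Suppose not. Then for each $w\in L_r$ we can choose a partition of $F_r$ into cubes on which the patterns of $w$ have negative total excess. Order the cubes by their lexicographically first sites, and let $(w_1,\dots,w_k)\in L^k$ be the resulting list of patterns. Since $\sum_i|w_i|=|F_r|$, negativity and (2) give
$$
p(w_1)\cdots p(w_k)>2^{-h|F_r|}\ge 1/|L_r| .
$$

The list determines $w$. Indeed, the first site of the $i$th cube is the first site of $F_r$ not covered by the earlier cubes, and $w_i$ gives the size and content of that cube. So we have $|L_r|$ distinct lists, and their products sum to more than $1$. But the sum over all nonempty lists is
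$$
\sum_{k\ge1}\Big(\sum_{w\in L}p(w)\Big)^k=\sum_{k\ge1}2^{-k}=1,
$$
a contradiction.

### Step 2. Large cheap cubes cover few sites

Call a cube $Q\subseteq F_r$ *$(\varepsilon,N)$-cheap* if it has order at least $N$ and $e(y^r_Q)<-\varepsilon|Q|$.

*For every $\varepsilon>0$ there is $N$ such that, for every $r$, the $(\varepsilon,N)$-cheap cubes cover at most $\varepsilon|F_r|$ sites.*

Put $\delta=\varepsilon^2/3^{d+1}$, and fix $c>0$ with $e\le c$ on $L_0$. By (4), choose $m$ with $e\le\delta|F_m|$ on $L_m$. By (B), choose $N$ so that the $m$-blocks straddling any cube $Q$ of order at least $N$ contain at most $\delta|Q|/c$ sites. If $r<N$ there are no cheap cubes, so let $r\ge N$.

Go through the cheap cubes from largest to smallest, keeping each one that is disjoint from those already kept. Let $U$ be the union of the kept cubes. Every cheap cube meets a kept cube at least as large, and so lies in the concentric threefold enlargement of that kept cube in $\mathbb Z^d$. Hence the cheap cubes cover at most $3^d|U|$ sites.

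Now partition $F_r$ into three kinds of cubes, and bound the excess of $y^r$ on each kind.

1. *The kept cubes.* Their total excess is at most $-\varepsilon|U|$.
2. *The $m$-blocks contained in $F_r\setminus U$.* Their total excess is at most $\delta|F_r|$.
3. *The remaining single sites.* Each lies in a block that straddles $F_r$ or a kept cube. So there are at most $\delta(|F_r|+|U|)/c$ of them, and their total excess is at most $2\delta|F_r|$.

By (5), $0\le-\varepsilon|U|+3\delta|F_r|$. Therefore $3^d|U|\le\varepsilon|F_r|$, as required.

### Step 3. Recentre at a site that lies in no cheap cube

For $j\ge1$, let $N_j$ be given by Step 2 with $\varepsilon=3^{-j}$. Call a site of $F_r$ *bad* if it lies in a $(3^{-j},N_j)$-cheap cube for some $j$. Since $\sum_{j\ge1}3^{-j}=\frac12$, at most half of the sites of $F_r$ are bad.

Given $k$, take $r\ge k$ so large that $|F_{r-k}|>\frac12|F_r|$. Choose $g\in F_{r-k}$ that is not bad, and put $x^k=S^gy^r\in X$. For $n\le k$, the cube $g+F_n$ contains $g$ and lies in $F_r$. Therefore
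$$
e(x^k|F_n)\ge-3^{-j}|F_n|\qquad\text{whenever } N_j\le n\le k .
$$

By compactness, a subsequence of $(x^k)$ converges to some $x\in X$. For each $n$ we have $x|F_n=x^k|F_n$ for some $k\ge n$. Hence $e(x|F_n)\ge-3^{-j}|F_n|$ for all $j$ and all $n\ge N_j$, so $\liminf_n e(x|F_n)/|F_n|\ge0$. ∎

## 4. Proof of the Theorem

Part (b) was proved in Section 2.

**Proof of (a).** By (3), it suffices to show that $s\ge h$ whenever $s>0$ and $W_1,W_2,\dots$ satisfy (1). For $w\in L$, let
$$
p(w)=\begin{cases}2^{-s|w|}&\text{if } w\in\bigcup_iW_i,\\ 0&\text{otherwise.}\end{cases}
$$
Then $\sum_w p(w)\le1$. Let $x$ be given by the Proposition. For each $i$, some $x|F_n$ belongs to $W_i$, and (1) forces $s|F_n|\ge i$. So $-\log p(x|F_n)=s|F_n|$ for infinitely many $n$, and hence $s\ge h$.

**Proof of (c).** For $w\in L$, let
$$
p(w)=\frac{2^{-K(w)}}{(K(w)+1)^{2}} .
$$
At most $2^k$ patterns have complexity $k$, so $\sum_w p(w)\le\sum_{k\ge0}(k+1)^{-2}<\infty$. The Proposition gives $x\in X$ with
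$$
\liminf_{n\to\infty}\frac{K(x|F_n)+2\log\big(K(x|F_n)+1\big)}{|F_n|}\ge h .
$$
By (b), $K(x|F_n)=O(|F_n|)$, so the logarithmic term is $o(|F_n|)$. Thus $\liminf_n K(x|F_n)/|F_n|\ge h$. Together with (b), this gives (c). ∎
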